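\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newcommand{\varopt}{\textnormal{\textsc{VarOpt}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the recurrence for variance-optimal stream sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\varopt_k$ sample keeps $k$ weighted items and estimates subset sums without bias and with the least possible average variance. The main theorem of Cohen, Duffield, Kaplan, Lund, and Thorup is that such samples compose: sampling the parts of a set, and then sampling the survivors, gives a $\varopt_k$ sample of the whole. We give a short, self-contained proof, including the higher-order inclusion and exclusion bounds. It rests on one invariant: no item is ever raised above the weight it should have in the final sample. No intermediate threshold has to be identified, and no inclusion--exclusion is needed. The proof also covers sampling steps that are chosen adaptively.
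\end{abstract}

\section{Introduction}
Suppose that weighted items are too many to store, and that we will later be asked for the total weight of subsets not known in advance. We keep a sample of $k$ items, give each an \emph{adjusted weight}, and answer a query by adding the adjusted weights of the sampled items in it.

Cohen, Duffield, Kaplan, Lund, and Thorup \cite{CDKLT} showed that an optimal sample of this kind, called $\varopt_k$, can be built from samples of pieces of the input. For disjoint sets $I_1,\dots,I_m$ and capacities $k_1,\dots,k_m\geq k$, their recurrence reads
\begin{equation}\label{eq:rec}
\varopt_k\Bigl(\bigcup_x I_x\Bigr)=\varopt_k\Bigl(\bigcup_x\varopt_{k_x}(I_x)\Bigr).
\end{equation}
It means that any implementations of the calls on the right, run with independent randomness, together meet the specification on the left. The outer call sees only adjusted weights. Our purpose is to give a simpler proof of this theorem.

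\subsection{What the recurrence provides}
A $\varopt_k$ sample minimizes the average variance over subsets of each given size, even against off-line schemes. The recurrence lets us merge such samples across machines, and maintain one on a stream in $O(\log k)$ worst-case time per item. It also preserves two product bounds that imply Chernoff bounds. These consequences are from \cite{CDKLT} as well, and we include short proofs. We do not revisit the amortized running times or the lower bounds of that paper.

\subsection{The ceiling}
Each item $i$ has a prescribed weight $M_i$ that it must carry if it is in the final sample. We call $M_i$ its \emph{ceiling}. An unbiased estimate of $w_i$ that never exceeds $M_i$ is nonzero with probability at least $w_i/M_i$. These probabilities already use up the whole capacity. So an unbiased sample of at most $k$ items that stays below the ceilings is forced to have exactly the right probabilities and estimates. We therefore need only \emph{upper bounds} on the adjusted weights, and these are easy to get. The same upper bounds give the exclusion inequality.

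\subsection{Known proofs and related ideas}
\paragraph*{The original proof}
Section 3 of \cite{CDKLT} proves \eqref{eq:rec} through nine lemmas. It shows that the outer threshold is not random, sets aside a degenerate case, shows that the outer threshold exceeds the inner ones, and finally identifies it with the global one. Section 7.2 treats the product bounds with three more lemmas and a proposition. It introduces a consistency property for two-stage sampling, and obtains the exclusion bound by rearranging an alternating sum. This is the only earlier proof for arbitrary subcalls that we know. We keep its conditioning argument for covariances and its observation that the number of sampled light items is fixed.

\paragraph*{Dependent rounding and aggregation}
Following a product through a sequence of rounding steps is a technique of Srinivasan \cite{Sri} and Gandhi et al.\ \cite{GKPS}. The work closest to ours is by Cohen, Cormode, and Duffield. Their \emph{probabilistic aggregation} \cite{CCDa} builds $\varopt_k$ samples by steps on the vector of final inclusion probabilities, each step respecting means, the sum, and the product bounds. A call in \eqref{eq:rec} does not know those probabilities and computes its own threshold. Our proof can be read as showing that it is an aggregation step all the same.

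As we recall it, their streaming paper \cite{CCDb} studies summaries with capped adjusted weights, with product bounds measured from the cap. That idea should be credited to them, and we have not checked the full text of \cite{CCDb} for further overlap. Our claim is the short complete argument, not the novelty of its elementary lemmas.

\paragraph*{Particular schemes}
The procedures of Chao \cite{Chao} and Till\'e \cite{Til} are instances of \eqref{eq:rec}. For these two, Chauvet and Gerber \cite{CG} prove the stronger property of conditional negative association. Their theorem does not address arbitrary subcalls.

\subsection{Contents}
Section \ref{sec:def} states the theorem and Section \ref{sec:proof} contains its entire proof. The rest derives the consequences: running time in Section \ref{sec:impl}, tail bounds in Section \ref{sec:chernoff}, and variance bounds in Appendix \ref{sec:var}.

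\section{$\varopt_k$}\label{sec:def}
Let $I$ be a finite set of items with positive weights $w_i$. A \emph{sample} of $I$ is a random vector of adjusted weights $\hat w_i\geq0$ with $\E[\hat w_i]=w_i$. We identify it with the set $S=\{i:\hat w_i>0\}$, weighted by $\hat w$. We write $X_i$ for the indicator of $i\in S$ and $p_i=\E[X_i]$. Events of probability zero are ignored.

For $t\geq0$ and an integer \emph{capacity} $k\geq1$, define
\[
N_I(t)=\sum_{i\in I}\frac{w_i}{\max\{w_i,t\}},
\qquad
\tau_k(I)=\min\{t\geq0: N_I(t)\leq k\}.
\]
The function $N_I$ is continuous and nonincreasing, starts at $|I|$, and tends to $0$. Hence
\begin{equation}\label{eq:size}
N_I(\tau_k(I))=\min\{k,|I|\}.
\end{equation}
This is the \emph{threshold} of \cite{CDKLT}, including the value $0$ when $|I|\leq k$. A sample is $\varopt_k$ if it has the following properties.
\begin{description}
\item[\textnormal{(i)}] Every $i\in S$ has $\hat w_i=\max\{w_i,\tau_k(I)\}$. By unbiasedness, $p_i=w_i/\max\{w_i,\tau_k(I)\}$.
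\item[\textnormal{(ii)}] $|S|\leq k$.
\item[\textnormal{(iii)}] $\E[\hat w_i\hat w_j]\leq w_iw_j$ whenever $i\neq j$.
\end{description}
We also consider the inclusion and exclusion bounds, together called (iii$+$) in \cite{CDKLT}:
\begin{description}
\item[\textnormal{(I)}] $\E\prod_{i\in J}X_i\leq\prod_{i\in J}p_i$ for all $J\subseteq I$.
\item[\textnormal{(E)}] $\E\prod_{i\in J}(1-X_i)\leq\prod_{i\in J}(1-p_i)$ for all $J\subseteq I$.
\end{description}

\subsection{The recurrence as a sequence of steps}
There is no need to distinguish inner from outer calls. We keep a current weighted set, initially $I$. A \emph{step} chooses a subset $A$ of it and a capacity $k'\geq k$, and replaces $A$ by a sample of $A$ satisfying (i) and (ii) for capacity $k'$. The choices may depend on earlier outcomes. All properties of a step, including unbiasedness, refer to the current weights and are conditional on the past.

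\begin{theorem}\label{thm:main}
If a fixed finite number of steps always leaves at most $k$ items, then the result is a sample of $I$ satisfying \textnormal{(i)} and \textnormal{(ii)} for capacity $k$. Each of \textnormal{(iii)}, \textnormal{(I)}, and \textnormal{(E)} holds for the result if it holds for every step.
\end{theorem}

To obtain \eqref{eq:rec}, with or without (iii$+$), run the inner calls one after another and then run the outer call. Their randomness is independent, so each meets its specification conditional on the past.

\subsection{Specializing to streams}\label{sec:stream}
When $|I|=k+1$, the numbers $q_i=1-p_i$ prescribed by (i) sum to $1$, by \eqref{eq:size}. Drop exactly one item, choosing $i$ with probability $q_i$, and adjust the others as in (i). Then (i) and (ii) hold. So does (I), because $1-\sum_{J}q_i\leq\prod_J(1-q_i)$, and its case $|J|=2$ gives (iii). So does (E), because two items are never both dropped.

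On a stream, store the first $k$ items. From then on, apply this rule to the stored items together with each new arrival. By Theorem \ref{thm:main}, applied to each prefix, the reservoir is always a $\varopt_k$ sample of the items seen, and it satisfies (I) and (E).

\section{The recurrence}\label{sec:proof}
Fix the original set $I$, its threshold $\tau=\tau_k(I)$, and the ceilings $M_i=\max\{w_i,\tau\}$. We first reduce (i) to an inequality.

\begin{lemma}\label{lem:ceiling}
A sample of $I$ with $\E|S|\leq k$ and $\hat w_i\leq M_i$ for all $i$ satisfies \textnormal{(i)}.
\end{lemma}
\begin{proof}
The variables $X_i-\hat w_i/M_i$ are nonnegative. By \eqref{eq:size}, their sum has expectation $\E|S|-\min\{k,|I|\}\leq0$. So they all vanish.
\end{proof}

\begin{lemma}\label{lem:conserve}
If a step with threshold $\sigma$ replaces $A$ by $A'$, then $N_{A'}(t)=N_A(t)$ for all $t\geq\sigma$.
\end{lemma}
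\begin{proof}
Items of weight at least $\sigma$ are kept unchanged. Call the other items light. Before and after the step their weights are at most $t$, so they contribute their total weight divided by $t$. Now $|A'|$ is constant, since its mean $\min\{k',|A|\}$ is also an upper bound. Each surviving light item gets weight $\sigma$, so the new light total is constant too. By unbiasedness it equals the old one.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $Y_i$, $i\in J$, be $0/1$ variables with $\E\prod_{L}Y_i\leq\prod_{L}\E Y_i$ for all $L\subseteq J$. For constants $a_i,b_i\geq0$, we have $\E\prod_J(a_i+b_iY_i)\leq\prod_J(a_i+b_i\E Y_i)$.
\end{lemma}
\begin{proof}
Multiply out both sides and compare term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The current set $C$ initially has $N_C(\tau)\leq k$. If this holds before a step, then
\[
N_A(\tau)\leq N_C(\tau)\leq k\leq k',
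\]
so the threshold $\sigma=\tau_{k'}(A)$ of the step is at most $\tau$. By Lemma \ref{lem:conserve}, the step leaves $N_C(\tau)$ unchanged. By induction, every step has $\sigma\leq\tau$. A step raises weights only to $\sigma$, so \emph{no weight ever exceeds its ceiling}. The final weights are unbiased because each step is, and (ii) is assumed. Lemma \ref{lem:ceiling} now gives (i).

For the other properties, let $v_i$ be the current weight of $i$, with $v_i=0$ once $i$ is dropped. Fix $J\subseteq I$ and follow the products
\[
\prod_{i\in J}v_i\qquad\text{and}\qquad\prod_{i\in J}(M_i-v_i).
\]
Condition on the past before a step. The factors with $i\notin A$ are nonnegative and do not change. For $i\in A$, let $Y_i$ indicate survival and put $c_i=\max\{v_i,\sigma\}\leq M_i$. The two factors of $i$ become
\[
c_iY_i\qquad\text{and}\qquad(M_i-c_i)+c_i(1-Y_i),
\]
with means $v_i$ and $M_i-v_i$. By Lemma \ref{lem:expand}, a step satisfying (I) does not increase the first product in expectation, and a step satisfying (E) does not increase the second. Over all steps we get, respectively,
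\[
\E\prod_{i\in J}\hat w_i\leq\prod_{i\in J}w_i
\qquad\text{and}\qquad
\E\prod_{i\in J}(M_i-\hat w_i)\leq\prod_{i\in J}(M_i-w_i).
\]
Since $\hat w_i=M_iX_i$ and $w_i=M_ip_i$, division by $\prod_JM_i$ gives (I) and (E). When $|J|=2$, the first inequality uses only unbiasedness and (iii) of each step, and it is (iii) for the result.
\end{proof}

Lemma \ref{lem:conserve} is not needed for the last step, and Lemma \ref{lem:ceiling} asks only for $\E|S|\leq k$. We thus also recover the refinement in \cite{CDKLT} that \eqref{eq:rec} yields (i) even if the outer call satisfies only (i).

\section{An efficient implementation}\label{sec:impl}
The implementation in \cite{CDKLT} uses two search trees, with splitting and concatenation. We follow its binary searches but use one tree, keyed by original weight. As there, arithmetic and drawing a uniform real number take constant time.

\begin{theorem}
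The reservoir of Section \ref{sec:stream} can be maintained in $O(k)$ space and $O(\log k)$ worst-case time per item.
\end{theorem}
\begin{proof}
Write $x_+=\max\{x,0\}$. We store the latest threshold $\sigma$, initially $0$, and maintain that each stored item $i$ has adjusted weight $\max\{w_i,\sigma\}$. The items lie in a balanced search tree with keys $w_i$, where each node records the size and key sum of its subtree. Let $a_1\leq\dots\leq a_k$ be the adjusted weights in tree order, and let $P_r=a_1+\dots+a_r$.

One descent computes $\Delta=\sum_i(\sigma-w_i)_+$ over the stored items. If the $r$th key is below $\sigma$, then $P_r=r\sigma$. Otherwise $P_r$ is $\Delta$ plus the sum of the first $r$ keys. So later descents obtain $r$, $a_r$, and $P_r$ in constant time per node.

When item $j$ arrives, the new threshold $\tau$ is the least solution of $D(\tau)=1$, where
\[
D(t)=(1-w_j/t)_++\sum_{s=1}^k(1-a_s/t)_+ .
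\]
This function is nondecreasing, $D(a_1)<1$, and $D(a_r)=(1-w_j/a_r)_++r-P_r/a_r$. A descent finds the largest $r$ with $D(a_r)<1$. Exactly the first $r$ adjusted weights are below $\tau$, so
\[
1=\max\Bigl\{r-\frac{P_r}{\tau},\ r+1-\frac{P_r+w_j}{\tau}\Bigr\},
\quad\text{that is,}\quad
\tau=\min\Bigl\{\frac{P_r}{r-1},\ \frac{P_r+w_j}{r}\Bigr\},
\]
where $P_1/0=\infty$. For $s\leq r$, the first $s$ items have total drop probability $Q_s=s-P_s/\tau$. Draw $u$ uniformly from $(0,1]$. If $u>Q_r$, discard $j$. Otherwise find the least $s\leq r$ with $Q_s\geq u$ by another descent, delete that item, and insert $j$. Finally set $\sigma\leftarrow\tau$. Since $\tau>a_1$, the threshold has increased, and this updates all adjusted weights correctly.
\end{proof}

\section{Chernoff bounds}\label{sec:chernoff}
That (I) and (E) imply tail bounds is due to Panconesi and Srinivasan \cite{PS}. The standard calculation, with Lemma \ref{lem:expand}, gives the form stated in \cite{CDKLT}.

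\begin{theorem}
Let $H\subseteq I$, $h=|H|$, $Z=|S\cap H|$, $\mu=\E Z$, and $0<a<h$. Put
\[
B=\Bigl(\frac{h-\mu}{h-a}\Bigr)^{h-a}\Bigl(\frac{\mu}{a}\Bigr)^a .
\]
If \textnormal{(I)} holds and $a\geq\mu$, then $\Pr[Z\geq a]\leq B$. If \textnormal{(E)} holds and $a\leq\mu$, then $\Pr[Z\leq a]\leq B$.
\end{theorem}
\begin{proof}
We may assume $0<\mu<h$, as otherwise the event has probability zero. For the first claim take $z=a(h-\mu)/(\mu(h-a))\geq1$. Markov's inequality for $z^Z$, Lemma \ref{lem:expand}, and the AM--GM inequality give
\[
\Pr[Z\geq a]\leq z^{-a}\,\E\prod_{i\in H}\bigl(1+(z-1)X_i\bigr)
\leq z^{-a}\bigl(1+(z-1)\mu/h\bigr)^h=B.
\]
For the second, replace $X_i,\mu,a$ by $1-X_i,h-\mu,h-a$. This leaves $B$ unchanged.
\end{proof}

If $H$ consists of the items of a query with weight below $\tau=\tau_k(I)$, the error of the estimate is exactly $\tau(Z-\mu)$. The theorem therefore bounds the error for every subset sum.

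\section{Concluding remarks}
The proof of Theorem \ref{thm:main} uses the hypothesis $k'\geq k$ only to get $N_A(\tau)\leq k'$. A step may therefore use any smaller capacity that still covers the share $N_A(\tau)$ of its items in the final sample.

\appendix
\section{Variance bounds}\label{sec:var}
The ceilings also certify optimality. The reduction to two variance measures below is from Szegedy and Thorup \cite{ST}. Measuring distance from the vector of ceilings is the vector case of an argument of Benzing et al.\ \cite{Ben}, as presented by Barnes, Cameron, and Howard \cite{BCH}. Let $n=|I|$, take $\tau$ and $M_i$ as in Section \ref{sec:proof}, and write $z_H=\sum_{i\in H}z_i$.

\begin{proposition}
Let $1\leq m\leq n$. Among all real random vectors $z$ with mean $w$ and at most $k$ nonzero entries, a sample satisfying \textnormal{(i)} and \textnormal{(ii)} minimizes the average of $\Var[z_H]$ over the subsets $H$ of size $m$.
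\end{proposition}
\begin{proof}
If $n\leq k$, the sample is exact, so let $n>k$. Lemma \ref{lem:conserve} with large $t$ gives $\hat w_I=w_I$, which settles $m=n$. For $m<n$, each $z_i$ is a linear combination of the sums $z_H$ with $|H|=m$, so we may assume that all variances are finite. Counting the subsets that contain an item or a pair shows that the average is
\[
(\alpha-\beta)\sum_i\Var[z_i]+\beta\,\Var[z_I],
\qquad\text{where }\ \alpha=\frac mn\ \geq\ \beta=\frac{m(m-1)}{n(n-1)}.
\]
The second term vanishes for $\hat w$. For the first, at least $n-k$ entries of $z$ are zero and every $M_i\geq\tau$, so
\[
\sum_i\Var[z_i]+\sum_i(M_i-w_i)^2=\E\sum_i(M_i-z_i)^2\geq(n-k)\tau^2 .
\]
Equality holds for $\hat w$: its $k$ sampled items sit at their ceilings, and its $n-k$ dropped items have $M_i=\tau$.
\end{proof}

For a particular subset, (i) gives $\Var[\hat w_i]=w_i(M_i-w_i)\leq\min\{w_i\tau,\tau^2/4\}$. Also $\tau\leq w_I/k$, because $N_I(w_I/k)\leq k$. With (iii), every $H\subseteq I$ therefore satisfies
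\[
\Var[\hat w_H]\leq\min\bigl\{w_Hw_I/k,\ |H|\,(w_I/(2k))^2\bigr\}.
\]

\end{document}
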